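\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}

\title{Approximate Counting versus Detection\\ of $k$-Paths and Multilinear Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that approximately counting the degree-$k$ multilinear monomials of a
monotone circuit reduces to detecting one, with an overhead of
$2^{O(\sqrt k\log k)}$ times a polynomial.  The two problems therefore have the
same optimal exponential base, whatever that base is.  Undirected $k$-paths
behave differently.  They were recently shown to be detectable in
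$2^{o(k)}n^{O(1)}$ time.  We prove that they can be approximately counted in
that time if and only if \textsc{Clique} has a randomized fixed-parameter
algorithm.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A \emph{$k$-path} in a directed or undirected graph is a sequence of $k$
distinct vertices, each joined to the next.  Counting $k$-paths exactly is
$\#\mathrm W[1]$-hard~\cite{FG04}, whereas algebraic fingerprints detect one in
$2^kn^{O(1)}$ time~\cite{Koutis08,Williams09}.  Koutis and Williams conjectured
that approximate counting can match this bound~\cite{KW16a}, and Koana recently
proved the conjecture~\cite{Koana26}.

The base $2$ in the conjecture was the cost of detection, and that cost has
begun to fall.  Two manuscripts refute the Exponential Time
Hypothesis~\cite{Claude26,OpenAI26}.  Building on them, Hamiltonicity has been
solved in subexponential time~\cite{KKN26}, and undirected $k$-path has been
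solved in $2^{O(k\log\log k/(\log k)^{1/4})}n^{O(1)}$ time~\cite{ELSX26}.  A
counting algorithm designed for base $2$ does not benefit from such
improvements.  This leaves the question behind the conjecture open.
\begin{quote}
Is approximate counting as easy as detection, however fast detection becomes?
\end{quote}

We show that the answer is yes for multilinear monomials, and no for undirected
paths under a standard assumption.  We say that a quantity can be
\emph{approximated in time $\tau$} if a randomized algorithm returns a
$(1\pm\varepsilon)$-approximation with probability at least $1-\delta$ in time
$\tau\cdot\varepsilon^{-2}\log(2/\varepsilon)\log(2/\delta)$, for all
$0<\varepsilon,\delta<1$.  As usual in this setting, $o(k)$ means
$O(k/\sigma(k))$ for a computable, nondecreasing and unbounded function
$\sigma\geq1$.  \emph{Subexponential time} means $2^{o(k)}$ times a polynomial
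in the input size.

\begin{restatable}{theorem}{paththeorem}
\label{thm:paths}
The following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item \textsc{Clique} has a randomized fixed-parameter algorithm.
\item The number of directed $k$-paths can be approximated in subexponential
  time.
\item The number of undirected $k$-paths can be approximated in subexponential
  time.
\item The number of $k$-paths in an undirected bipartite graph can be estimated
  within a factor $2^{o(k)}$, with probability $2/3$, in subexponential time.
\end{enumerate}
\end{restatable}

Together with the detection algorithm of~\cite{ELSX26}, this separates
approximate counting from detection for undirected $k$-paths.  Unless (i)
holds, no reduction from the former to the latter has subexponential overhead.

The upper bound in Theorem~\ref{thm:paths} comes from a general reduction.  For
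a homogeneous monotone circuit $C$ of degree $k$, let $N(C)$ be the sum of the
coefficients of its multilinear monomials.  This quantity can express the
number of $k$-paths, of embeddings of a tree, or of set packings.
\emph{Multilinear detection} is the problem of deciding whether $N(C)>0$.
Section~\ref{sec:preliminaries} defines the model.

\begin{restatable}{theorem}{circuittheorem}
\label{thm:circuits}
Let $\tau(k)\geq1$ be any function.  Suppose that multilinear detection for
circuits of degree $k$ and size $s$ has a randomized algorithm with running
time $\tau(k)s^{O(1)}$.  Then $N(C)$ can be approximated in time
$\tau(k)\,2^{O(\sqrt k\log k)}s^{O(1)}$.
\end{restatable}

The detection algorithm is used as a black box, and all queries have degree
exactly $k$.  With $\tau(k)=2^k$~\cite{KW16b}, one recovers the base
of~\cite{Koana26} for all monotone circuits, at the price of the factor
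$2^{O(\sqrt k\log k)}$.  Every smaller base transfers in the same way, and so
does every subexponential bound down to $2^{O(\sqrt k\log k)}$.  We give two
further consequences.  Detecting vertex-colored trees has the same optimal base
as approximating $N(C)$ (Theorem~\ref{thm:trees}).  Moreover, $N(C)$ can be
approximated with base arbitrarily close to $1$ exactly when \textsc{Set Cover}
can be solved with such a base (Theorem~\ref{thm:cover}).

Our results are reductions, and they do not lower the base $2$ unconditionally.
In particular, we do not settle whether $k$-paths can be approximately counted
in time $2^{\eta k}n^{O_\eta(1)}$ for every $\eta>0$.  None of our proofs
relies on the refutation of the Exponential Time Hypothesis.

\paragraph{Related work.}
Algorithms that approximately count paths directly have used
extensor-coding~\cite{BDH18}, representative weight functions~\cite{LSZ21}, and
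exterior algebra~\cite{Koana26,PSZX26}.  Koana's theorem covers right-skew
circuits and has only polynomial overhead.  For general monotone circuits,
Lokshtanov, Saurabh, and Zehavi obtained base $3.841$~\cite{LSZ21}.

Reductions from parameterized approximate counting to decision go back to
M\"uller~\cite{Mueller06}.  Dell, Lapinskas, and Meeks gave a general reduction
to a colorful decision oracle~\cite{DLM22}.  Applied to $k$-paths, it has
overhead $\log^{O(k)}n$.  They later proved that overhead $\log^{\Omega(k)}n$
is unavoidable in that oracle model, and noted that a useful reduction for
$k$-paths would have to exploit the structure of the input~\cite{DLM24}.  We do
this by cutting each monomial into $O(\sqrt k)$ pieces, sparsifying the choices
for each piece, and applying their algorithm to the pieces.  The cutting is a
variant of the depth reduction of Valiant, Skyum, Berkowitz, and
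Rackoff~\cite{VSBR83}.  The sparsification is a form of the representative
weight functions of~\cite{LSZ21}, analyzed by sensitivity sampling~\cite{LS10}.
Our final estimator is of the kind introduced by Knuth~\cite{Knuth75}.

Lower bounds on subexponential time based on $\mathrm W[1]$ originate with Cai
and Juedes~\cite{CJ03}.  Ajaykrishnan, Lokshtanov, Saurabh, and Xue proved such
a bound for detecting \emph{directed} $k$-paths~\cite{ELSX26}.  Our
Lemma~\ref{lem:digraph} follows their idea of comparing root-to-leaf paths in
binary trees.  We need bounded degree, so we give a complete construction.  In
the other direction, $\mathrm{FPT}=\mathrm W[1]$ is known to imply
subexponential time for multilinear detection~\cite{Exact26}.

\paragraph{Organization.}
Section~\ref{sec:preliminaries} introduces circuits and an intermediate
selection problem.  Section~\ref{sec:algorithm} proves
Theorem~\ref{thm:circuits}.  Section~\ref{sec:lower} reduces \textsc{Clique} to
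counting undirected paths.  Section~\ref{sec:applications} proves
Theorems~\ref{thm:paths}, \ref{thm:trees}, and~\ref{thm:cover}.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Circuits.}
We work in the commutative ring $\mathbb Z[x_1,\ldots,x_n]$ and write
$[n]=\{1,\ldots,n\}$.  For a polynomial $f$ and a set $S\subseteq[n]$, let
$f(S)$ be the coefficient of $\prod_{j\in S}x_j$ in $f$.

A \emph{circuit} always means a homogeneous monotone circuit.  It has three
kinds of gates.  A variable gate has degree $1$.  A sum gate
$g=\alpha_1h_1+\alpha_2h_2$ has nonnegative integer weights $\alpha_1,\alpha_2$
and satisfies $\deg g=\deg h_1=\deg h_2$.  A product gate $g=h_1h_2$ has degree
$\deg h_1+\deg h_2$.  Let $P_g$ be the polynomial computed at $g$.  If the
output gate $o$ has degree $k$, then $N(C)=\sum_{|S|=k}P_o(S)$.  The right-skew
circuits of~\cite{Koana26} become a special case when their variables are
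allowed to commute.

The \emph{size} $s$ is the length of the binary encoding.  We may assume that
every gate feeds into $o$ and that $k\leq n\leq s$.  Induction over the gates
gives $P_g(1,\ldots,1)\leq A_g^{\deg g}$, where $A_g$ is the product of
$\max\{1,\alpha_1+\alpha_2\}$ over the sum gates in the subcircuit of $g$.
Hence all coefficient sums have $O(ks)$ bits.

\paragraph{Selection instances.}
A \emph{selection instance} of degree $k$ has a rooted ordered tree $T$ in
which every internal node has two children.  Each node $a$ has an integer
$k_a\geq0$, positive at the leaves, and $\sum_ak_a=k$.  Each node also has a
set $V_a$ of \emph{candidates}, and each $v\in V_a$ carries a set
$S_v\subseteq[n]$ of size $k_a$.  For each edge of $T$, the instance specifies
which pairs of candidates at its ends are \emph{compatible}.

A \emph{solution} chooses one candidate at each node so that the choices are
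compatible along every edge and their sets are pairwise disjoint.  We write
$\#I$ for the number of solutions of $I$, and $|T|$ for the number of nodes.  A
\emph{selection oracle} decides whether $\#I>0$, with error probability at most
$1/3$ independently on each call.

\paragraph{Counting with a decision oracle.}
The \emph{colorful independence oracle} of a $q$-uniform hypergraph receives
disjoint vertex sets $X_1,\ldots,X_q$ and reports whether some edge has a
vertex in each of them.  We use the constant-error case of the following
result.

\begin{theorem}[Dell, Lapinskas, and Meeks~\cite{DLM22}]
\label{thm:dlm}
Given the vertex set and the colorful independence oracle of a $q$-uniform
hypergraph with $m\geq2$ vertices and $e$ edges, a randomized algorithm returns
a number in $[e/2,3e/2]$ with probability at least $9/10$.  It makes
$(q\log m)^{O(q)}$ queries and runs in time $m(q\log m)^{O(q)}$.
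\end{theorem}

\paragraph{Probability.}
Call a nonnegative random variable $X$ \emph{$\kappa$-stable} if
$\E(X^2)\leq\kappa(\E X)^2$.  By the triangle inequality in $L^2$, a
nonnegative linear combination of $\kappa$-stable variables is $\kappa$-stable.
No independence is needed for this.  We treat random choices with rational
probabilities as exact; simulating them with fair bits changes the failure
probability negligibly.  Logarithms are binary unless written $\ln$.

\section{The algorithm}
\label{sec:algorithm}

This section establishes the reduction for circuits.

\circuittheorem*

We prove a version with an adjustable parameter.  Fix a circuit $C$ of degree
$k\geq2$ and an integer $r$ with $2\leq r\leq k$.  Put
\[
  q=\lfloor4k/r\rfloor
  \qquad\text{and}\qquad
  \Gamma=2^{\,r\log(2k/r)+q\log k}.
\]

\begin{theorem}
\label{thm:oracle}
With a selection oracle, $N(C)$ can be approximated in time
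$(\Gamma s)^{O(1)}$.  Every query has degree $k$, at most $q$ nodes, and
$(\Gamma s)^{O(1)}$ candidates.
\end{theorem}

\subsection{Splitting the circuit}
\label{sec:splitting}

Define the \emph{level} of a gate by $\lambda(g)=\lfloor\deg g/r\rfloor$.
Variable gates have level $0$, and the output has positive level.  A product
gate $g=h_1h_2$ satisfies $\lambda(h_1)+\lambda(h_2)\leq\lambda(g)$.  Call it
\emph{critical} if both inputs have smaller level than $g$.  A noncritical
product gate of positive level has one input of its own level and one input of
level $0$.

Let $g$ have positive level, and let $w=w_1w_2$ be a critical gate of the same
level.  Define a polynomial $P_{g,w}$ recursively as follows.
\begin{itemize}[nosep]
\item If $g$ is critical, then $P_{g,w}$ is $1$ for $g=w$ and $0$ otherwise.
\item If $g=\alpha_1h_1+\alpha_2h_2$, then
  $P_{g,w}=\alpha_1P_{h_1,w}+\alpha_2P_{h_2,w}$.
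\item If $g=h_1h_2$ is noncritical and $h_2$ is its input of level $0$, then
  $P_{g,w}=P_{h_1,w}P_{h_2}$.
\end{itemize}
Induction over the gates shows that
\begin{equation}
\label{eq:split}
  P_g=\sum_{\substack{w\text{ critical}\\ \lambda(w)=\lambda(g)}}
      P_{g,w}\,P_{w_1}P_{w_2}.
\end{equation}
It also shows that $P_{g,w}$ is zero or homogeneous of degree
$\deg g-\deg w$, which is less than $r$.  The recursion expresses $P_{g,w}$ as
an integer or by a circuit of size $s^{O(1)}$.

A \emph{shape} is a tree $T$ with integers $k_a$ as in a selection instance of
degree $k$, subject to $3\leq|T|\leq q$ and $k_a<r$.  There are at most
$(4r)^q\leq\Gamma^{O(1)}$ shapes.  A \emph{label} for a leaf $a$ is a gate $g$
of degree $k_a$.  A label for an internal node $a$ is a pair $(g,w)$ as above
with $\deg g-\deg w=k_a$.  In both cases we call $g$ the \emph{top} of the
label.  At the root we allow only labels with top $o$.

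A label $(g,w)$ is compatible with a label at the first child if the latter has
top $w_1$, and with a label at the second child if the latter has top $w_2$.
The polynomial $f_\ell$ of a label $\ell$ is $P_g$ or $P_{g,w}$, respectively.
Define
\begin{equation}
\label{eq:shape}
  Z_T=\sum_{(\ell_a)}\ \sum_{(S_a)}\ \prod_{a\in T}f_{\ell_a}(S_a).
\end{equation}
Here $(\ell_a)$ ranges over the labelings that are compatible along every edge,
and $(S_a)$ ranges over the tuples of pairwise disjoint sets with $|S_a|=k_a$.

\begin{lemma}
\label{lem:split}
$N(C)=\sum_TZ_T$, where $T$ ranges over all shapes.
\end{lemma}

\begin{proof}
Start with $P_o$ and apply~\eqref{eq:split} to every factor $P_g$ of positive
level until none is left.  This terminates because the inputs of a critical
gate have smaller level.  After dropping the zero terms with $\deg w>\deg g$,
the terms correspond bijectively to ordered binary trees with compatible
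labelings.  The term of a labeling is $\prod_af_{\ell_a}$.  The labeling
determines the numbers $k_a$, and they sum to $k$.

We claim that a gate of level $\lambda\geq1$ produces trees with at most
$4\lambda-1$ nodes.  Let $\lambda_1,\lambda_2<\lambda$ be the levels of the two
children.  If both are positive, induction gives at most
$4(\lambda_1+\lambda_2)-1\leq4\lambda-1$ nodes.  If only $\lambda_1$ is
positive, it gives at most $4\lambda_1+1\leq4\lambda-3$.  If both are zero,
there are three nodes.  Hence every tree that occurs is a shape.  Summing the
coefficients of the multilinear monomials in each term
gives~\eqref{eq:shape}.
\end{proof}

\subsection{Sparsifying the factors}
\label{sec:sparsifying}

A polynomial $f_\ell$ may have $n^{\Omega(r)}$ monomials.  We replace it by a
short random list that behaves like $f_\ell$ against any choice at the other
nodes.  For $f$ homogeneous of degree $d$ and $B\subseteq[n]$, write
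\[
  f[B]=\sum_{|S|=d,\ S\cap B=\varnothing}f(S).
\]

Let $0\leq d<r$.  A map $h\colon[n]\to\{0,\ldots,d\}$ \emph{accepts} a $d$-set
$S$ if $h(S)=[d]$.  A family of such maps is \emph{separating} if, for all
disjoint $S$ and $B$ with $|S|=d$ and $|B|=k-d$, some member accepts $S$ and is
zero on $B$.

Draw $h$ by giving each element, independently, each value in $[d]$ with
probability $1/k$ and the value $0$ otherwise.  It works for a fixed pair
$(S,B)$ with probability
\[
  \frac{d!}{k^d}\Bigl(1-\frac dk\Bigr)^{k-d}
  \geq\Bigl(\frac{d}{\mathrm e^2k}\Bigr)^d
  \geq\Bigl(\frac{r}{\mathrm e^2k}\Bigr)^r=:\rho .
\]
For each $d<r$, let $\mathcal H_d$ be a list of
$H=\lceil\rho^{-1}\ln(20rn^k)\rceil$ independent maps.  Then
$H\leq(\Gamma s)^{O(1)}$.  By a union bound, all these families are separating
with probability at least $19/20$.  We draw them once and condition on this
event.

\begin{lemma}
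\label{lem:sparsify}
Let $f$ be the polynomial of a label, of degree $d<r$.  In time
$(\Gamma s)^{O(1)}$ we can draw a list of at most $2H$ pairs $(S,e)$, where
$|S|=d$ and $e$ is an integer with $0\leq e\leq(\Gamma s)^{O(1)}$, with the
following property.  For every $B$ of size $k-d$, the variable
\[
  \widetilde f[B]=\frac1{2H}\sum_{(S,e):\,S\cap B=\varnothing}2^e
\]
has expectation $f[B]$ and is $2$-stable.
\end{lemma}

\begin{proof}
For $h\in\mathcal H_d$, let $F_h$ be the sum of $f(S)$ over the sets accepted
by $h$.  To compute it, substitute $y_{h(j)}$ for $x_j$, with $y_0=0$, and
evaluate the circuit for $f$ modulo $y_1^2,\ldots,y_d^2$.  Then $F_h$ is the
coefficient of $y_1\cdots y_d$.  This is the usual color-coding computation and
takes time $3^ds^{O(1)}$.  If $F_h>0$, tracing the computation back from the
output samples an accepted set $S$ with probability $f(S)/F_h$.

One \emph{trial} proceeds as follows.  Choose $h\in\mathcal H_d$ uniformly.  If
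$F_h=0$, stop.  Otherwise sample $S$ as above and compute
\[
  \omega(S)=H\Bigl(\sum_{h'\text{ accepts }S}\frac1{F_{h'}}\Bigr)^{-1}.
\]
All the $F_{h'}$ in this sum are positive integers, so $\omega(S)\geq1$.  Put
$e=\lceil\log\omega(S)\rceil$, and add $(S,e)$ to the list with probability
$\omega(S)/2^e$.  The list is the result of $2H$ independent trials.

Fix $B$.  Let $X$ be $2^e$ if a given trial adds a pair $(S,e)$ with
$S\cap B=\varnothing$, and let $X=0$ otherwise.  Let $S$ be disjoint from $B$
with $f(S)>0$.  Some $h\in\mathcal H_d$ accepts $S$ and is zero on $B$.  Every
set accepted by this $h$ avoids $B$, so
\[
  \omega(S)\leq HF_h\leq Hf[B].
\]
The trial samples $S$ with probability exactly $f(S)/\omega(S)$.  Therefore
$\E X=f[B]$.  Moreover, $X\leq2Hf[B]$ always, so $\E(X^2)\leq2Hf[B]^2$.  The
variable $\widetilde f[B]$ is the average of $2H$ independent copies of $X$.
Its expectation is $f[B]$ and its variance is at most $f[B]^2$.
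\end{proof}

Fix a shape $T$.  Draw an independent list for every node $a$ and every label
$\ell$ for $a$.  Let the entries of the lists at $a$ be the candidates at $a$,
and let two candidates be compatible if their labels are.  This is a selection
instance in which each candidate $v$ has an exponent $e_v$.  Put
\[
  \widetilde Z_T=(2H)^{-|T|}\sum_{\text{solutions }(v_a)}2^{\sum_ae_{v_a}}.
\]

\begin{lemma}
\label{lem:moments}
$\widetilde Z_T$ has expectation $Z_T$ and is $2^q$-stable.
\end{lemma}

\begin{proof}
Number the nodes $1,\ldots,|T|$.  Let $Z^{(a)}$ be the sum~\eqref{eq:shape}
with the polynomials at the first $a$ nodes replaced by their lists, where an
entry $(S,e)$ has weight $2^e/(2H)$.  Thus $Z^{(0)}=Z_T$ and
$Z^{(|T|)}=\widetilde Z_T$.

Condition on the lists at the first $a-1$ nodes.  Let $c_{\ell,B}\geq0$ be the
total weight of the choices at all nodes other than $a$ that extend the label
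$\ell$ to a compatible labeling and have pairwise disjoint sets with union $B$.
Only sets $B$ of size $k-k_a$ occur, and
\[
  Z^{(a-1)}=\sum_{\ell,B}c_{\ell,B}\,f_\ell[B],
  \qquad
  Z^{(a)}=\sum_{\ell,B}c_{\ell,B}\,\widetilde f_\ell[B].
\]
By Lemma~\ref{lem:sparsify}, $Z^{(a)}$ has conditional expectation $Z^{(a-1)}$
and is conditionally $2$-stable.  Hence
$\E((Z^{(a)})^2)\leq2\E((Z^{(a-1)})^2)$, and the lemma follows by induction.
\end{proof}

We next remove the exponents.  Let $D\leq(\Gamma s)^{O(1)}$ be an upper bound
on their sum in any solution.  Replace each candidate $v$ at an internal node
by copies $(v,W_1,W_2)$ with $0\leq W_1,W_2\leq D$.  Such a copy has
\emph{total} $e_v+W_1+W_2$, and a candidate $v$ at a leaf has total $e_v$.
Compatibility now also requires that the choice at the first child have total
$W_1$ and the choice at the second child have total $W_2$.

Let $I_{T,W}$ be the instance that keeps only the root candidates of total $W$.
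The totals in a solution are forced to be the sums of the exponents over the
subtrees.  Hence
\begin{equation}
\label{eq:unweighted}
  \widetilde Z_T=(2H)^{-|T|}\sum_{W=0}^{D}2^W\,\#I_{T,W}.
\end{equation}
Each $I_{T,W}$ has $(\Gamma s)^{O(1)}$ candidates.

\subsection{Estimating with the oracle}
\label{sec:estimating}

Let $I$ be a selection instance with at most $q$ nodes and $m$ candidates.
Call a number in $[\#I/2,\,3\#I/2]$ a \emph{rough count} of $I$.

\begin{lemma}
\label{lem:rough}
With a selection oracle, a rough count of $I$ can be computed with probability
at least $1-\gamma$ in time $(q^qms)^{O(1)}\log(2/\gamma)$.  Every query is
obtained from $I$ by deleting candidates.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:dlm} to the $|T|$-uniform hypergraph whose vertices are
the candidates and whose edges are the solutions.  To answer a query
$(X_1,\ldots,X_{|T|})$, try every bijection $\pi$ from the nodes to $[|T|]$.
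For each one, ask the selection oracle about the instance with candidate sets
$V_a\cap X_{\pi(a)}$.

The inequality $(\ln m)^j\leq j!\,m$ gives $(q\log m)^{O(q)}\leq q^{O(q)}m$.
Repeat each call often enough that all answers are correct with probability
$9/10$.  A run then succeeds with probability at least $4/5$.  Return the
median of $O(\log(2/\gamma))$ runs.
\end{proof}

Rough counts suffice to build an unbiased estimator.

\begin{lemma}
\label{lem:unbiased}
Using at most $m$ rough counts of instances obtained from $I$ by deleting
candidates, we can draw a random variable $X$ with $\E X=\#I$ and
$0\leq X\leq3^q\,\#I$.
\end{lemma}

\begin{proof}
Process the nodes in order.  At node $a$, obtain for every $v\in V_a$ a rough
count of the solutions that contain $v$ and the earlier choices.  If all these
counts are zero, return $0$; this happens only when $\#I=0$.  Otherwise choose
$v$ with probability proportional to its rough count.  Let $p_a$ be the
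probability of the choice made.  At the end, return $X=\prod_ap_a^{-1}$.

Suppose $\#I>0$.  Let $n_a$ be the number of solutions that contain the first
$a$ choices, so that $n_0=\#I$ and $n_{|T|}=1$.  A candidate has positive
probability exactly when it extends the earlier choices to a solution.
Conditional on the past and on the rough counts at $a$, we therefore have
$\E(n_a/p_a)=n_{a-1}$.  We also have $p_a\geq(n_a/2)/(3n_{a-1}/2)$, that is,
$n_a/p_a\leq3n_{a-1}$.  Both assertions follow by induction on $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
One \emph{sample} is drawn as follows.  For every shape $T$, draw fresh lists
and apply Lemma~\ref{lem:unbiased} to each $I_{T,W}$, obtaining $X_{T,W}$.  Put
\[
  Y_T=(2H)^{-|T|}\sum_W2^WX_{T,W}
  \qquad\text{and}\qquad
  Y=\sum_TY_T.
\]

For the analysis, replace every incorrect rough count by the true count.  By
\eqref{eq:unweighted}, the expectation of $Y_T$ given the lists is
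$\widetilde Z_T$, and $Y_T\leq3^q\widetilde Z_T$.  Lemma~\ref{lem:moments} then
gives $\E Y_T=Z_T$ and
\[
  \E(Y_T^2)\leq3^q\,\E(\widetilde Z_T^2)\leq6^qZ_T^2.
\]
By Lemma~\ref{lem:split}, $Y$ has expectation $N(C)$ and is $6^q$-stable.
Chebyshev's inequality shows that the average of $O(6^q\varepsilon^{-2})$
samples is within $\varepsilon N(C)/2$ of $N(C)$ with probability at least
$19/20$.  To keep the numbers short, round each sample down to a multiple of
$2^{-\lceil\log(2/\varepsilon)\rceil}$.  This adds an error of at most
$\varepsilon N(C)/2$, because either $N(C)\geq1$ or all samples are zero.

The algorithm requests $(\Gamma s)^{O(1)}\varepsilon^{-2}$ rough counts.
Choose $\gamma$ in Lemma~\ref{lem:rough} so that all are correct with
probability $19/20$.  When they are, the actual run agrees with the one just
analyzed.  Including the choice of the separating families, the failure
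probability is at most $3/20$.  Since $q^q\leq\Gamma^{O(1)}$, the running time
is $(\Gamma s)^{O(1)}\varepsilon^{-2}\log(2/\varepsilon)$.  Taking the median
of $O(\log(2/\delta))$ runs completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
The case $k=1$ is solved by evaluating the circuit.  For $k\geq2$, apply
Theorem~\ref{thm:oracle} with $r=\lceil\sqrt k\rceil$, so that
$\Gamma=2^{O(\sqrt k\log k)}$.

To answer a query, first delete, from the leaves upward, every candidate that
has no compatible candidate at some child.  Answer no if the root has no
candidate left.  Otherwise define, for $v\in V_a$,
\[
  Q_v=\prod_{j\in S_v}x_j\ \cdot\prod_{b\text{ child of }a}\
      \sum_{\substack{u\in V_b\\ u\text{ compatible with }v}}Q_u .
\]
The sum of $Q_v$ over the candidates at the root is computed by a circuit of
degree $k$ and size $(\Gamma s)^{O(1)}$.  It has a multilinear monomial exactly
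when the query has a solution.  The detection algorithm therefore answers the
query in time $\tau(k)(\Gamma s)^{O(1)}$.
\end{proof}

\section{The lower bound}
\label{sec:lower}

We start from \textsc{Multicolored Clique}, which is equivalent to
\textsc{Clique} under parameterized reductions.  The input is a graph with $t$
vertex classes, and the question is whether some clique meets every class.
After adding isolated vertices, we identify each class with $\{0,1\}^b$, where
$b\geq1$ and $2^b$ is at most twice the input size.

\subsection{A digraph of bounded degree}

\begin{lemma}
\label{lem:digraph}
In polynomial time we can construct a digraph $D$ with $O(t^24^b)$ vertices and
all indegrees and outdegrees at most $2$, such that $D$ has a path on
$K=t^2(18b+4)$ vertices if and only if the input has a multicolored clique.
\end{lemma}

\begin{proof}
For $i,j\in[t]$, define a relation $R_{ij}$ on $\{0,1\}^b$.  It is equality if
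$i=j$, and adjacency between classes $i$ and $j$ otherwise.  A multicolored
clique exists exactly when there are strings $x_1,\ldots,x_t,y_1,\ldots,y_t$
with $(x_i,y_j)\in R_{ij}$ for all $i,j$.

\emph{Blocks.}  For each pair $(i,j)$ we build a layered acyclic digraph, its
\emph{block}, from five parts.
\begin{enumerate}[nosep]
\item Take the binary out-tree on the strings of length at most $b$.  Subdivide
  the arc entering each nonempty string $z$ into two arcs, named $(z,0)$ and
  $(z,1)$.  The root is the \emph{source}.
\item Below each leaf $x$ of part~1, attach a binary out-tree of depth $b$ with
  leaves $(x,y)$ for $y\in\{0,1\}^b$.
\item Add an arc from $(x,y)$ to a vertex $(x,y)'$ of part~4 whenever
  $(x,y)\in R_{ij}$.
\item At each leaf $y$ of part~5, root a binary in-tree of depth $b$ with
  leaves $(x,y)'$ for $x\in\{0,1\}^b$.
\item Take a copy of part~1 with all arcs reversed.  Its root is the
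  \emph{sink}.
\end{enumerate}
The layers are numbered $0,\ldots,L$, where $L=6b+1$.  A \emph{route} is a path
from the source to the sink.  The routes of the block correspond bijectively to
the pairs $(x,y)\in R_{ij}$.

\emph{Conflicts.}  For a nonempty string $z$, let $\bar z$ be $z$ with its last
bit flipped.  For $j<t$, declare the arc $(z,j\bmod2)$ in part~1 of block
$(i,j)$ to \emph{conflict} with the arc $(\bar z,j\bmod2)$ in part~1 of block
$(i,j+1)$.  For $i<t$, declare the arc $(z,i\bmod2)$ in part~5 of block $(i,j)$
to conflict with the arc $(\bar z,i\bmod2)$ in part~5 of block $(i+1,j)$.  Each
arc has at most one conflict, and conflicting arcs join the same two layers.

Two strings $x,x'\in\{0,1\}^b$ differ exactly when $x$ has a nonempty prefix
$z$ such that $\bar z$ is a prefix of $x'$.  Thus one route from each block
gives a conflict-free collection exactly when the strings $x$ agree along each
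row and the strings $y$ agree along each column.  Such a collection exists if
and only if there is a multicolored clique.

\emph{The digraph.}  Replace every arc $e=(u,v)$ of every block by a path
$u\to\alpha_e\to\beta_e\to v$ through two \emph{new} vertices.  If $e$
conflicts with $e'$, identify $\alpha_e$ with $\beta_{e'}$ and $\beta_e$ with
$\alpha_{e'}$.  Finally, order the blocks and add a \emph{connecting arc} from
the sink of each block to the source of the next.  The resulting digraph $D$
has the stated size and degrees, and $K=t^2(3L+1)$.

A conflict-free collection of routes, joined by the connecting arcs, is a path
on $K$ vertices.  Conversely, take a path on $K$ vertices and delete its
connecting arcs.  At most $t^2$ subpaths remain.  Each contains at most one
vertex from each layer and at most two new vertices between consecutive layers.
It therefore has at most $3L+1$ vertices.  Hence there are exactly $t^2$
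subpaths, and each attains this bound.

Such a subpath leaves a vertex $u$ of a layer by entering $\alpha_e$ for some
arc $e=(u,v)$.  It must visit a second new vertex, which can only be $\beta_e$.
The only arc from $\beta_e$ to the next layer goes to $v$.  Thus every subpath
follows a route of a single block.  The subpaths have distinct sources, so
there is one in each block.  They are vertex-disjoint, so their routes are
conflict-free.
\end{proof}

\subsection{Enforcing directions by multiplicities}

An undirected path can traverse an arc backward.  We cannot forbid this, but we
can make the paths that respect all directions far more numerous than the
others.

\begin{lemma}
\label{lem:undirected}
Let $D$ be a digraph with all indegrees and outdegrees at most $2$.  Let
$K\geq2$ and $\ell,w\geq1$ be integers, and put $k=2\ell(2K-1)+1$.  There is a
bipartite graph $G$ with $n=O(\ell w|V(D)|)$ vertices, constructible in time
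polynomial in $n$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $D$ has a $K$-path, then $G$ has at least $w^{\ell K}$ $k$-paths.
\item Otherwise $G$ has at most $12kn^34^Kw^{\ell(K-1)}$ $k$-paths.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a graph $G_1$.  Each vertex $v$ of $D$ gives two \emph{branch
vertices} $v^-$ and $v^+$, joined by a path of $2\ell$ edges called a
\emph{thick link}.  Each arc $(u,v)$ gives a path of $2\ell$ edges from $u^+$
to $v^-$, called a \emph{thin link}.  Branch vertices have degree at most $3$,
and all other vertices have degree $2$.

Call the $\ell$ vertices at odd positions of a thick link \emph{middle
vertices}.  Obtain $G$ by replacing every middle vertex with $w$ copies that
have the same two neighbors.  All links have even length, so $G$ is bipartite.

A $K$-path of $D$ gives a path of $G_1$ through $K$ thick links and $K-1$ thin
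links.  It has $k$ vertices, of which $\ell K$ are middle vertices.  This
proves~(a).

For~(b), take a $k$-path of $G$ and remove each end that is a copy of a middle
vertex.  Every remaining copy lies between its two neighbors on the path.
Hence no middle vertex is represented twice, and the remainder projects to a
path $Q$ of $G_1$.  The path $Q$ has at most $k$ vertices, and its ends are not
middle vertices.  If $Q$ contains $d$ middle vertices, then at most
$(n+1)^2w^d\leq4n^2w^d$ $k$-paths of $G$ give rise to it.

The path $Q$ contains at most $2K$ branch vertices.  It is determined by its
first vertex, its length, its first edge, and one of at most two choices at
each later branch vertex.  So there are at most $3kn4^K$ possibilities for $Q$.
It remains to show that $d>\ell(K-1)$ implies that $D$ has a $K$-path.

Suppose $d>\ell(K-1)$.  Then $Q$ uses edges of at least $K$ thick links.  It
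has more than $2\ell(K-1)$ thick edges, and hence fewer than $2\ell K$ thin
edges.  Consider the maximal subpaths of $Q$ that consist of thick edges.
Between two consecutive ones, $Q$ traverses one or more entire thin links.  It
traverses at most $K-1$ entire thin links in total.  Therefore there are
exactly $K$ such subpaths, they lie in the thick links of distinct vertices
$v_1,\ldots,v_K$, and consecutive ones are separated by exactly one thin link.

After reversing $Q$ if necessary, the first of these thin links goes from
$v_1^+$ to $v_2^-$.  For $1<i<K$, a subpath that enters the thick link at
$v_i^-$ must leave it at $v_i^+$.  The next thin link then ends at $v_{i+1}^-$.
Thus $v_1,\ldots,v_K$ is a directed path of $D$.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Paths}

\paththeorem*

\begin{proof}
\emph{(i) implies (ii).}  We show that $N(C)$ can be approximated in
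subexponential time for every circuit.  This suffices by the usual walk
polynomial: put $P_{v,1}=x_v$ and $P_{v,i}=x_v\sum_{(u,v)}P_{u,i-1}$, where the
sum ranges over the arcs entering $v$.  The multilinear coefficients of
$\sum_vP_{v,k}$ sum to the number of $k$-paths.

Suppose that $t$-cliques in $m$-vertex graphs can be detected in randomized
time $\phi(t)m^{O(1)}$, where $\phi$ is computable.  We may assume $k\geq4$,
since smaller degrees are handled by expanding the polynomial.  Let $p=p(k)$ be
the largest integer at most $\sqrt k$ such that a fixed machine computes
$\phi(1),\ldots,\phi(4p)$ within $k$ steps and all these values are at most
$k$.  Put $p=1$ if there is no such positive integer.  The function $p$ is
nondecreasing, unbounded, and computable in time polynomial in $k$.

Apply Theorem~\ref{thm:oracle} with $r=\lceil k/p\rceil$.  Then $q\leq4p$, and
\[
  \log\Gamma=O\Bigl(\frac kp\log(2p)+p\log k\Bigr)
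  =O\Bigl(\frac k{\sqrt p}\Bigr).
\]
Given a query, form a graph on its candidates.  Join two candidates if they
belong to different nodes, have disjoint sets, and are compatible in case their
nodes are adjacent.  The solutions are exactly the cliques of size $|T|$.  As
$\phi(|T|)=O(k)$, the query is answered in time $(\Gamma s)^{O(1)}$, which is
subexponential.

\emph{(ii) implies (iii), and (iii) implies (iv).}  For the first implication,
replace each edge by two opposite arcs.  The second is immediate.

\emph{(iv) implies (i).}  Choose a constant $a$ and a function $\sigma$ such
that the assumed algorithm has ratio at most $2^{ak/\sigma(k)}$ and running
time $O(2^{ak/\sigma(k)}n^a)$.  Given an instance of \textsc{Multicolored
Clique}, apply Lemma~\ref{lem:digraph} and then Lemma~\ref{lem:undirected} with
$w=2^b$ and $\ell=ct^2$, where $c$ is a constant.  We obtain $n=O(ct^48^b)$ and
$b\leq k\leq88ct^4b$.  It follows that
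\[
  12kn^34^K\leq c^4\,2^{O(t^2b)},
  \qquad\text{whereas}\qquad
  w^\ell=2^{ct^2b}.
\]
Fix $c$ so large that $w^\ell>2^b\cdot12kn^34^K$ for all $t,b\geq1$.  Then $G$
has at least $w^{\ell K}$ $k$-paths if there is a multicolored clique, and
fewer than $2^{-b}w^{\ell K}$ otherwise.

Let $b_0(t)$ be the least integer with $\sigma(b_0(t))\geq176act^4$.  This is a
computable function of $t$.  If $b<b_0(t)$, solve the instance by exhaustive
search.  Otherwise $ak/\sigma(k)\leq b/2$.  The assumed algorithm then runs in
time polynomial in $t$ and $2^b$, and its ratio is at most $2^{b/2}$.
Comparing its output with $2^{-b/2}w^{\ell K}$ decides the instance.
\end{proof}

The last reduction is deterministic.  A deterministic algorithm as in~(iv)
would therefore imply $\mathrm{FPT}=\mathrm W[1]$.

\subsection{Trees}

Let $F$ be a vertex-colored tree with $k$ vertices, and let $G$ be a
vertex-colored graph.  An \emph{embedding} is an injective homomorphism from
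$F$ to $G$ that preserves colors.  In contrast to undirected paths, colored
trees are no harder to count approximately than to detect.

\begin{theorem}
\label{thm:trees}
Let $c\geq1$.  If one of the following tasks has a randomized algorithm with
running time $c^k2^{o(k)}$ times a polynomial, then all of them do:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item deciding whether a colored $k$-vertex tree has an embedding;
\item approximating the number of embeddings of such a tree;
\item multilinear detection for circuits of degree $k$;
\item approximating $N(C)$ for circuits of degree $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
An algorithm for~(b) solves~(a), and one for~(d) solves~(c).
Theorem~\ref{thm:circuits} reduces~(d) to~(c).

To reduce~(b) to~(d), root $F$.  For a vertex $a$ of $F$ and a vertex $v$ of
$G$ of the same color, put $Q_{a,v}=x_v\prod_b\sum_uQ_{b,u}$.  Here $b$ ranges
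over the children of $a$, and $u$ over the neighbors of $v$ with the color of
$b$.  Sum $Q_{a,v}$ over $v$ at the root.  The multilinear coefficients of this
polynomial sum to the number of embeddings.

To reduce~(d) to~(a), apply Theorem~\ref{thm:oracle} with
$r=\lceil\sqrt k\rceil$.  Given a query, let the pattern be $T$, where node $a$
has color $a$ and receives $k_a$ additional leaves of color $0$.  The host
graph has a vertex of color $a$ for each candidate in $V_a$ and a vertex of
color $0$ for each element of $[n]$.  Join compatible candidates, and join each
candidate $v$ to the elements of $S_v$.  An embedding exists exactly when the
query has a solution.  The pattern has $k+O(\sqrt k)$ vertices, which gives the
stated time.
\end{proof}

\subsection{Set cover}

\textsc{Set Cover} can be solved in subexponential time when the sets have
bounded size~\cite{KKN26}.  The next theorem concerns sets of arbitrary size.

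\begin{theorem}
\label{thm:cover}
The following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item For every $\eta>0$, \textsc{Set Cover} with $u$ elements and $m$ sets has
  a randomized algorithm with running time $2^{\eta u}(u+m)^{O_\eta(1)}$.
\item For every $\eta>0$, $N(C)$ can be approximated in time
  $2^{\eta k}s^{O_\eta(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume~(b).  A family $\mathcal F$ has a cover of size at most $t\leq m$
exactly when the degree-$u$ part of
$\bigl(\sum_{S\in\mathcal F}\prod_{j\in S}(1+x_j)\bigr)^t$ has a multilinear
monomial.  Homogenization gives a circuit of polynomial size for this part,
which proves~(a).

Assume~(a).  By Theorem~\ref{thm:circuits}, it suffices to solve multilinear
detection in time $2^{O(\eta k)}s^{O_\eta(1)}$, with an absolute constant in
the first exponent.  Let $c=\max\{2,\lceil1/\eta\rceil\}$, and let $p$ be a
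large constant to be fixed below.  Degrees $k<2p$ are handled by expanding the
polynomial.  Otherwise apply Lemma~\ref{lem:split} with $r=\lceil k/p\rceil$,
and enumerate the $s^{O(p)}$ shapes and compatible labelings.  For each, we
must decide whether there are disjoint sets $S_a$ with $f_{\ell_a}(S_a)>0$.

Color $[n]$ randomly with $ck$ colors.  A fixed $k$-set receives distinct
colors with probability at least $(1-1/c)^k\geq4^{-k/c}$, so $O(4^{k/c})$
colorings suffice.  For each node $a$, list the color sets of the sets $S$ that
have distinct colors and satisfy $f_{\ell_a}(S)>0$.  Dynamic programming over
color sets of size at most $r$ does this in time
$2^{O(k\log(cp)/p)}s^{O(1)}$.  Write $ck-k$ as a sum of at most $cp$ positive
integers, each at most $r$.  For each summand, add a list of all color sets of
that size.  There are now $t\leq(c+4)p$ lists.

Give each list a private new element and insert it into all sets of that list.
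A cover of the colors and the new elements by $t$ sets must take one set from
each list.  The chosen color sets then have total size $ck$, so they are
disjoint.  Conversely, disjoint choices from the lists of the nodes extend to
such a cover.

This \textsc{Set Cover} instance has $ck+t$ elements and
$t\,2^{O(k\log(cp)/p)}$ sets.  Apply~(a) with $\eta/c$ in place of $\eta$,
amplifying its success probability by repetition.  Let $\beta\geq1$ be the
exponent of its polynomial factor, and fix $p$ so large that
$\beta\log(cp)/p\leq\eta$.  The total time is then
$2^{O(\eta k)}s^{O_\eta(1)}$.
\end{proof}

\end{document}
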